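\documentclass[reqno,10pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\dive}{div}

\title[A slightly supercritical pure Neumann problem]{A short existence proof for a slightly supercritical pure Neumann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Pistoia, Salda\~na, and Tavares on sign-changing solutions of the slightly supercritical pure Neumann problem in a ball which concentrate at two antipodal points. We prescribe the concentration scale and regard the exponent as an unknown. One application of the implicit function theorem then gives a curve of exact solutions, and a Pohozaev identity gives the exponent along the curve. No finite dimensional reduction and no energy expansion are needed. The solutions obtained are classical.
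\end{abstract}

\maketitle

\section{Introduction}

Denote by $B$ the unit ball of $\R^n$, $n\geq4$, and by $p:=\frac{n+2}{n-2}$ the critical exponent. This paper is about the problem
\begin{equation}\label{super}
-\Delta u=|u|^{p-1+\eps}u\ \text{ in } B,\qquad \partial_\nu u=0\ \text{ on }\partial B.
\end{equation}
The right-hand side must have zero integral, so every nontrivial solution changes sign. Up to the critical exponent, solutions can be found variationally: see \cite{PW} for sublinear powers, \cite{ST} for superlinear subcritical ones, and \cite{CK} for $\eps=0$.

The first existence result with $\eps>0$ is due to Pistoia, Salda\~na, and Tavares \cite{PST}. For small $\eps$ they found a solution close to the difference of two bubbles centered at antipodal points of $\partial B$. They use a Lyapunov--Schmidt reduction, as was done earlier for positive solutions of $-\Delta u+\mu u=u^{p\pm\eps}$, $\mu>0$, in \cite{DMP,RW}. Guo and Peng \cite{GP} later carried the same scheme over to Lane--Emden systems. This route requires a refined expansion of the projected bubbles, uniform invertibility of a family of linearized operators, error estimates, and an expansion of the reduced energy up to $o(\eps)$. Our aim is to prove the theorem of \cite{PST} without any of these steps.

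The statement uses the following notation. With $\alpha_n:=[n(n-2)]^{\frac{n-2}4}$, put
\[
U(y):=\alpha_n(1+|y|^2)^{-\frac{n-2}2},\qquad U_{\delta,\xi}(x):=\delta^{-\frac{n-2}2}U\Big(\frac{x-\xi}{\delta}\Big),
\]
so that $-\Delta U_{\delta,\xi}=U_{\delta,\xi}^p$ in $\R^n$. If $\int_Bh=0$, then $Kh$ stands for the solution with zero average of $-\Delta u=h$ in $B$, $\partial_\nu u=0$ on $\partial B$. For $e_n:=(0,\dots,0,1)$, the projection of $W_\delta:=U_{\delta,e_n}-U_{\delta,-e_n}$ is
\[
PW_\delta:=K(U_{\delta,e_n}^p-U_{\delta,-e_n}^p).
\]
Let $H_\eps$ be the space of functions in $H^1(B)\cap L^{p+1+\eps}(B)$ which are odd in $x_n$ and even in each of the other variables. Finally, set
\begin{equation}\label{dstar}
\mathfrak A:=\int_{\R^n}U^{p+1},\qquad \mathfrak E:=\int_{\R^{n-1}}U(y',0)^2\,dy',\qquad d_*:=\frac{\mathfrak A}{(p+1)\mathfrak E}.
\end{equation}

\begin{thm}\label{thm:main}
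Let $n\geq4$. There is $\eps_0>0$ such that, for every $\eps\in(0,\eps_0)$, problem \eqref{super} has a solution
\[
u_\eps=PW_{\delta_\eps}+\phi_\eps\in H_\eps,\qquad \delta_\eps=d(\eps)\eps,\qquad \phi_\eps\in H_\eps,
\]
with $d(\eps)\to d_*$ and $\|\phi_\eps\|_{H^1(B)}\to0$ as $\eps\to0$. Moreover, $u_\eps\in C^2(\overline B)$.
\end{thm}

This is \cite[Theorem 1.1]{PST}; the two expressions for $d_*$ are compared in Remark \ref{rmk:constant}. The last assertion is additional, since boundedness of the solutions is left open in \cite[Section 6]{PST}.

The proof rests on exchanging the roles of $\eps$ and $\delta$. After a blow-up at $e_n$ with scale $\delta$, problem \eqref{super} becomes an integral equation in a fixed space, which depends continuously on $\delta$ up to $\delta=0$. At $\delta=\eps=0$ the bubble solves it, and the linearization misses exactly one direction, because of dilations. The derivative of the equation with respect to $\eps$ supplies this direction. Hence, if $\eps$ is counted among the unknowns, the implicit function theorem gives an \emph{exact} solution for each small $\delta$, with some exponent $p+\sigma(\delta)$. A Pohozaev identity then shows that $\sigma(\delta)\sim\delta/d_*$, so $\sigma$ takes all small positive values. Only convergence of the rescaled solutions to the bubble is used, with no rate.

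Several ingredients come from earlier work. The symmetry class and the shape of the solution are those of \cite{PST}. Solving for the parameter of an equation when the linearization has corank one is the device of Crandall and Rabinowitz for turning points \cite{CR}. Blow-up rates were read from Pohozaev identities in \cite{BP,Han}, such identities replace the reduced equations in \cite{PWY}, and their version for conformal vector fields goes back to \cite{KW,BoE}. The Neumann Green's function of the ball is known explicitly, see \cite{Wirth}. The results that we use without proof are linear elliptic regularity, the nondegeneracy of the bubble, and standard functional analysis.

Section \ref{sec:prel} sets up the integral equation and Section \ref{sec:curve} solves it. The exponent is computed in Section \ref{sec:exp}, and Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}. Two questions are raised in Section \ref{sec:open}. The properties of the Green's function are verified in Appendix \ref{app:green}.

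\section{Preliminaries and the rescaled equation}\label{sec:prel}

We write $x=(x',x_n)$, $\bar x:=(x',-x_n)$, $\R^n_+:=\{x_n>0\}$, $f_\eps(t):=|t|^{p-1+\eps}t$, and
\[
B^+:=B\cap\R^n_+,\qquad S^+:=\partial B\cap\R^n_+,\qquad D:=B\cap\{x_n=0\}.
\]
A function is called \emph{odd} if it is odd in $x_n$, and \emph{axial} if it is invariant under the action of $O(n-1)$ on $x'$. Constants $C$ do not depend on $\delta$.

By elliptic regularity \cite{ADN}, $K$ maps the functions with zero average in $L^t(B)$, $1<t<\infty$, boundedly into $W^{2,t}(B)$, and those in $C^{0,\alpha}(\overline B)$, $0<\alpha<1$, into $C^{2,\alpha}(\overline B)$. The local form of the $W^{2,t}$ estimate, with $t>n$, gives
\begin{equation}\label{local}
\sup_D|\nabla u|\leq C\sup_{B\cap\{|x_n|<1/2\}}(|u|+|\Delta u|)\qquad\text{if } u\in C^2(\overline B),\ \partial_\nu u=0\text{ on }\partial B.
\end{equation}
By \cite{BE}, the solutions in $\mathcal D^{1,2}(\R^n)$ of $-\Delta\varphi=pU^{p-1}\varphi$ are the linear combinations of
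\begin{equation}\label{nondeg}
\partial_1U,\ \dots,\ \partial_nU,\ \text{ and }\ \theta U,\qquad\text{where }\ \theta(y):=\frac{1-|y|^2}{1+|y|^2}.
\end{equation}

Let $c_n|x|^{2-n}$ be the fundamental solution of $-\Delta$, and let
\[
G_0(y,z):=c_n\big(|y-z|^{2-n}+|y-\bar z|^{2-n}\big),\qquad \Omega_\delta:=\{y:\ e_n-\delta y\in B^+\}\quad(0<\delta\le1).
\]
Then $\Omega_\delta\subset\Omega_0:=\R^n_+$, and each point of $\R^n_+$ lies in $\Omega_\delta$ for all small $\delta$. The next lemma is proved in Appendix \ref{app:green}.

\begin{lemma}\label{lem:green}
There is a function $G(x,\xi)$, continuous for $x\in\overline{B^+}$, $\xi\in B^+$, $x\neq\xi$, and invariant under the simultaneous action of $O(n-1)$ on $x'$ and $\xi'$, such that:
\begin{enumerate}
\item[(a)] $Kh(x)=\int_{B^+}G(x,\xi)h(\xi)\,d\xi$ for every odd $h\in L^\infty(B)$ and every $x\in\overline{B^+}$;
\item[(b)] $|G(x,\xi)|\leq C|x-\xi|^{2-n}$;
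\item[(c)] if $z\in\R^n_+$ and $\overline{\Omega_\delta}\ni y_\delta\to y\neq z$ as $\delta\to0$, then $\delta^{n-2}G(e_n-\delta y_\delta,e_n-\delta z)\to G_0(y,z)$.
\end{enumerate}
\end{lemma}

\subsection{The Ansatz}
Our unknown $w$ is the quotient of the rescaled solution by $U$. On $\R^n_+$ consider the finite measure $d\mu:=U^{p+1}dy$, of total mass $\mathfrak A/2$, and the kernels
\[
k_0(y,z):=\frac{G_0(y,z)}{U(y)U(z)},\qquad
k_\delta(y,z):=\frac{\delta^{n-2}G(e_n-\delta y,e_n-\delta z)}{U(y)U(z)}\quad\text{for }(y,z)\in\overline{\Omega_\delta}\times\Omega_\delta,
\]
with $k_\delta:=0$ elsewhere. Define
\[
T_\delta g(y):=\int k_\delta(y,z)g(z)\,d\mu(z),\qquad Q(\eps,w):=U^{-p}f_\eps(Uw)=U^\eps|w|^{p-1+\eps}w.
\]
Both maps preserve axial symmetry.

\begin{lemma}\label{lem:ansatz}
Let $\delta\in(0,1]$ and $\eps>1-p$. Let $w$ be a bounded axial function such that $w=T_\delta g$ everywhere in $\overline{\Omega_\delta}$, where $g:=Q(\eps,w)$. Define $v$ in $\overline{B^+}$ by
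\begin{equation}\label{v}
v(e_n-\delta y):=a\,U(y)w(y),\qquad a:=\delta^{-\frac{2}{p-1+\eps}},
\end{equation}
and in the rest of $\overline B$ by odd reflection. Then $v$ is an odd axial solution of \eqref{super} of class $C^2(\overline B)$, and
\begin{equation}\label{fv}
f_\eps(v)(e_n-\delta y)=a\,\delta^{-2}U(y)^pg(y)\qquad\text{for }y\in\Omega_\delta.
\end{equation}
\end{lemma}

\begin{proof}
Identity \eqref{fv} holds because $a^{p+\eps}=a\delta^{-2}$. Together with Lemma \ref{lem:green}(a) and the substitution $\xi=e_n-\delta z$, it gives
\[
K(f_\eps(v))(e_n-\delta y)=a\,U(y)\,T_\delta g(y)=v(e_n-\delta y)\qquad\text{for }y\in\overline{\Omega_\delta}.
\]
By oddness, $v=K(f_\eps(v))$ in $\overline B$. As $f_\eps(v)$ is bounded, $v\in C^1(\overline B)$. Then $f_\eps(v)\in C^1(\overline B)$, and so $v\in C^2(\overline B)$.
\end{proof}

\section{A curve of exact solutions}\label{sec:curve}

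Fix $\gamma:=\frac1{4n}$ and $s:=2n(p+2)$, and let $X$ be the space of axial functions in $L^s(\mu)$. The goal of this section is the following result.

\begin{prop}\label{prop:curve}
There are $\delta_0\in(0,1)$, a continuous function $\sigma:[0,\delta_0]\to(-\gamma,\gamma)$ with $\sigma(0)=0$, and functions $w_\delta\in X$ such that, for $\delta\in[0,\delta_0]$,
\[
w_\delta=T_\delta g_\delta\ \text{ everywhere in }\overline{\R^n_+},\qquad g_\delta:=Q(\sigma(\delta),w_\delta),\qquad |w_\delta|\leq C.
\]
As $\delta\to0$, we have $g_\delta\to1$ in $L^n(\mu)$, and $w_\delta(y_\delta)\to1$ whenever $y_\delta\in\overline{\Omega_\delta}$ converges.
\end{prop}

We look in turn at the operators $T_\delta$, at the limit operator $T_0$, and at the nonlinearity.

\subsection{The linear part}

\begin{lemma}\label{lem:T}
\begin{enumerate}
\item[(a)] $|T_\delta g(y)|\leq C\|g\|_{L^n(\mu)}$ for all $y$ and all $\delta\in[0,1]$.
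\item[(b)] The operators $T_\delta:L^n(\mu)\to L^s(\mu)$ are compact, and depend continuously on $\delta\in[0,1]$ in the operator norm.
\item[(c)] If $g_\delta\to g$ in $L^n(\mu)$ and $\overline{\Omega_\delta}\ni y_\delta\to y$ as $\delta\to0$, then $T_\delta g_\delta(y_\delta)\to T_0g(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi:\R^n\to\mathbb S^n$ be the inverse stereographic projection. Its Jacobian is a constant multiple of $U^{p+1}$, and $|\pi(y)-\pi(z)|^2=4|y-z|^2(1+|y|^2)^{-1}(1+|z|^2)^{-1}$. Thus, by Lemma \ref{lem:green}(b) and the definition of $G_0$,
\[
|k_\delta(y,z)|\leq \frac{C|y-z|^{2-n}}{U(y)U(z)}\leq C\rho(y,z),\qquad \rho(y,z):=|\pi(y)-\pi(z)|^{2-n}.
\]
Let $n':=\frac n{n-1}$. Since $(n-2)n'<n$, integration on $\mathbb S^n$ shows that
\begin{equation}\label{rho}
\sup_y\|\rho(y,\cdot)\|_{L^{n'}(\mu)}<\infty,
\end{equation}
and H\"older's inequality gives (a).

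Again by H\"older's inequality, an operator with kernel $k$ has norm from $L^n(\mu)$ to $L^s(\mu)$ at most
\[
\|k\|_*:=\Big(\int\|k(y,\cdot)\|_{L^{n'}(\mu)}^s\,d\mu(y)\Big)^{1/s}.
\]
As $\delta\to\delta_1\in[0,1]$, we have $k_\delta(y,z)\to k_{\delta_1}(y,z)$ for all distinct $y,z\notin\partial\Omega_{\delta_1}$. This follows from the continuity of $G$ if $\delta_1>0$, and from Lemma \ref{lem:green}(c) if $\delta_1=0$. By \eqref{rho} and dominated convergence, first in $z$ and then in $y$, $\|k_\delta-k_{\delta_1}\|_*\to0$. Moreover, finite sums of products of a function of $y$ and a function of $z$ are dense for $\|\cdot\|_*$, so each $T_\delta$ is a limit of operators of finite rank. This proves (b).

In (c), the functions $k_\delta(y_\delta,\cdot)$ are bounded in $L^{n'}(\mu)$ and converge a.e.\ to $k_0(y,\cdot)$, by Lemma \ref{lem:green}(c). Hence they converge weakly in $L^{n'}(\mu)$, while $g_\delta$ converges strongly in the dual space.
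\end{proof}

\subsection{The limit operator}

\begin{lemma}\label{lem:T0}
We have $T_01=1$ and $\{\psi\in X:\ \psi=pT_0\psi\}=\R\theta$. Furthermore,
\begin{equation}\label{theta}
\int\theta\,T_0g\,d\mu=\frac1p\int\theta g\,d\mu\ \text{ for } g\in L^n(\mu),\qquad \int\theta\,d\mu=0,\qquad \int\theta\log U\,d\mu>0.
\end{equation}
\end{lemma}

\begin{proof}
Extend $g\in L^n(\mu)$ to $\R^n$ as an even function of $y_n$. Then $U^pg\in L^{\frac{2n}{n+2}}(\R^n)$, because $\frac{2n}{n+2}p=p+1$, and $UT_0g$ is the Newtonian potential of $U^pg$. In other words, $UT_0g$ is the unique solution in $\mathcal D^{1,2}(\R^n)$ of $-\Delta\varphi=U^pg$. So $T_01=1$, and $\psi=pT_0\psi$ if and only if $U\psi$ is a combination of the functions \eqref{nondeg}. For $\psi\in X$, the extension of $U\psi$ is even in every variable, which leaves only the multiples of $\theta U$.

The first identity in \eqref{theta} follows from $pT_0\theta=\theta$ and the symmetry of $k_0$. The second is its case $g=1$, as $p\ne1$. Consequently $\int\theta\log U\,d\mu=\int\theta\log(U/U(e_n))\,d\mu$, and the last integrand is positive for $|y|\neq1$, since both factors have the sign of $1-|y|$.
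\end{proof}

\subsection{The nonlinear part and the proof of Proposition \ref{prop:curve}}

\begin{lemma}\label{lem:Q}
The map $Q:(-\gamma,\gamma)\times X\to L^n(\mu)$ is of class $C^1$, with $Q(0,1)=1$ and $DQ(0,1)(\tau,\psi)=\tau\log U+p\psi$.
\end{lemma}

\begin{proof}
Pointwise, $\partial_\eps Q=Q\log|Uw|$ and $\partial_wQ=(p+\eps)U^\eps|w|^{p-1+\eps}$. These are continuous in $(\eps,w)$, since $p-1>\gamma$. As $U$ is bounded,
\[
|Q|+|\partial_\eps Q|+|\partial_wQ|\leq C\,U^{-2\gamma}(1+|w|)^{p+1}\qquad\text{for }|\eps|<\gamma.
\]
Now $U^{-2\gamma}\in L^{2n}(\mu)$, because $U^p$ is integrable. So, for $w\in X$, the right-hand side is in $L^r(\mu)$, where $\frac1r=\frac1{2n}+\frac{p+1}s=\frac1n-\frac1s$. A convergent sequence in $X$ has a subsequence which converges a.e.\ and has a majorant in $L^s(\mu)$. Hence, by dominated convergence, $Q$, $\partial_\eps Q$, and $\partial_wQ$ are continuous maps from $(-\gamma,\gamma)\times X$ to $L^r(\mu)$. Since multiplication is continuous from $L^r(\mu)\times L^s(\mu)$ to $L^n(\mu)$, the claim follows from the fundamental theorem of calculus.
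\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:curve}]
Define $F:(-1,1)\times(-\gamma,\gamma)\times X\to X\times\R$ by
\[
F(\delta,\eps,w):=\Big(w-T_{|\delta|}Q(\eps,w),\ \int\theta w\,d\mu\Big).
\]
By Lemmas \ref{lem:T}(b) and \ref{lem:Q}, $F$ and its derivative with respect to $(\eps,w)$ are continuous. By Lemma \ref{lem:T0}, $F(0,0,1)=0$. At this point the derivative is
\[
L(\tau,\psi)=\Big(\psi-pT_0\psi-\tau T_0(\log U),\ \int\theta\psi\,d\mu\Big).
\]
Suppose that $L(\tau,\psi)=0$. Integrating the first component against $\theta\,d\mu$ and using \eqref{theta}, we get $\tau\int\theta\log U\,d\mu=0$, so $\tau=0$. Then $\psi\in\R\theta$, and the second component forces $\psi=0$. Thus $L$ is injective. It differs from the isomorphism $(\tau,\psi)\mapsto(\psi,\tau)$ by a compact operator, so it is an isomorphism.

The implicit function theorem, which requires only continuity in the parameter $\delta$ \cite[Theorem 15.1]{Dei}, now gives a continuous curve $\delta\mapsto(\sigma(\delta),w_\delta)\in(-\gamma,\gamma)\times X$, $\delta\in[0,\delta_0]$, which starts at $(0,1)$ and satisfies $F(\delta,\sigma(\delta),w_\delta)=0$. By Lemma \ref{lem:Q}, $g_\delta$ is bounded in $L^n(\mu)$ and tends to $1$. We choose $T_\delta g_\delta$ as the pointwise representative of $w_\delta$. The remaining assertions are then parts (a) and (c) of Lemma \ref{lem:T}.
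\end{proof}

\section{Expansion of the exponent}\label{sec:exp}

For $\delta\in(0,\delta_0]$, let $v_\delta$ be the solution of \eqref{super} with $\eps=\sigma(\delta)$ given by Proposition \ref{prop:curve} and Lemma \ref{lem:ansatz}, and let $a_\delta$ be the constant in \eqref{v}. So far even the sign of $\sigma(\delta)$ is unknown.

\begin{prop}\label{prop:sigma}
We have $\sigma(\delta)/\delta\to1/d_*$ as $\delta\to0^+$.
\end{prop}

This follows from an exact identity, once its three terms are evaluated to leading order.

\begin{lemma}\label{lem:poho}
If $\eps>1-p$ and $u\in C^2(\overline B)$ is an odd solution of \eqref{super}, then
\begin{equation}\label{poho}
\frac{2\eps}{p+1+\eps}\int_{B^+}x_n|u|^{p+1+\eps}=\int_{S^+}x_nu^2\,dS-\frac1{n-2}\int_D(1+|x|^2)|\nabla u|^2\,dx'.
\end{equation}
\end{lemma}

\begin{proof}
Let $q:=p+\eps$. The field $Y(x):=\frac{1+|x|^2}2e_n-x_nx$ is tangent to $\partial B$, and satisfies $\dive Y=-nx_n$ and $\zeta\cdot(DY)\zeta=-x_n|\zeta|^2$ for all $\zeta\in\R^n$. Put
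\[
J:=(Y\cdot\nabla u)\nabla u-\Big(\frac{|\nabla u|^2}2-\frac{|u|^{q+1}}{q+1}\Big)Y.
\]
By the equation,
\[
\dive J=\nabla u\cdot(DY)\nabla u-\Big(\frac{|\nabla u|^2}2-\frac{|u|^{q+1}}{q+1}\Big)\dive Y=\frac{n-2}2x_n|\nabla u|^2-\frac n{q+1}x_n|u|^{q+1}.
\]
On $S^+$ we have $J\cdot\nu=0$. On $D$ we have $u=0$ and $\nabla u=(\partial_nu)e_n$, so $J\cdot e_n=\frac14(1+|x|^2)|\nabla u|^2$. Therefore,
\[
\frac{n-2}2\int_{B^+}x_n|\nabla u|^2-\frac n{q+1}\int_{B^+}x_n|u|^{q+1}=-\frac14\int_D(1+|x|^2)|\nabla u|^2\,dx'.
\]
On the other hand, testing \eqref{super} with $x_nu$ in $B^+$ gives
\[
\int_{B^+}x_n|\nabla u|^2=\int_{B^+}x_n|u|^{q+1}-\int_{B^+}u\,\partial_nu=\int_{B^+}x_n|u|^{q+1}-\frac12\int_{S^+}x_nu^2\,dS.
\]
Combine the two identities and use $\frac{n-2}2-\frac n{q+1}=\frac{n-2}2\,\frac{\eps}{q+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sigma}]
We apply \eqref{poho} to $v_\delta$, writing $\sigma=\sigma(\delta)$.

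\smallskip\noindent Step 1. The volume term. By \eqref{v} and \eqref{fv},
\[
\int_{B^+}x_n|v_\delta|^{p+1+\sigma}=a_\delta^2\delta^{n-2}\int_{\Omega_\delta}(1-\delta y_n)w_\delta g_\delta\,d\mu=a_\delta^2\delta^{n-2}\Big(\frac{\mathfrak A}2+o(1)\Big),
\]
because $g_\delta\to1$ in $L^n(\mu)$, while $(1-\delta y_n)w_\delta\mathbf 1_{\Omega_\delta}$ is uniformly bounded and tends to $1$ pointwise.

\smallskip\noindent Step 2. The term on $S^+$. Here $x_n\,dS=dx'$. The points of $S^+$ are $e_n-\delta y_\delta$, where $|y'|<1/\delta$ and $y_\delta:=\big(y',\delta^{-1}(1-\sqrt{1-\delta^2|y'|^2})\big)$. For fixed $y'$ we have $y_\delta\to(y',0)$, and hence $w_\delta(y_\delta)\to1$. Thus
\begin{equation}\label{sphere}
\int_{S^+}x_nv_\delta^2\,dS=a_\delta^2\delta^{n-1}\int_{|y'|<1/\delta}U(y_\delta)^2w_\delta(y_\delta)^2\,dy'=a_\delta^2\delta^{n-1}\big(\mathfrak E+o(1)\big)
\end{equation}
by dominated convergence. Indeed, the integrand is at most $CU(y',0)^2$, which is integrable in $\R^{n-1}$ since $n\geq4$.

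\smallskip\noindent Step 3. The term on $D$. If $x=e_n-\delta y\in B^+$ and $x_n<\frac12$, then $|y|>\frac1{2\delta}$ and $|U(y)w_\delta(y)|\leq C\delta^{n-2}$. Since $(n-2)(p+\sigma)\geq n$, it follows that, in $B\cap\{|x_n|<\frac12\}$,
\[
|v_\delta|\leq Ca_\delta\delta^{n-2},\qquad |\Delta v_\delta|\leq Ca_\delta\delta^{-2+(n-2)(p+\sigma)}\leq Ca_\delta\delta^{n-2}.
\]
By \eqref{local}, the integral over $D$ is $O(a_\delta^2\delta^{2n-4})$. This is $o(a_\delta^2\delta^{n-1})$, as $n\geq4$.

\smallskip
Dividing \eqref{poho} by $a_\delta^2\delta^{n-2}$ and recalling that $\sigma\to0$, we arrive at
\[
\sigma\Big(\frac{\mathfrak A}{p+1}+o(1)\Big)=\delta\big(\mathfrak E+o(1)\big).\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:sigma}, after decreasing $\delta_0$ we have $\sigma(\delta)\geq\delta/(2d_*)$ in $[0,\delta_0]$. Let $\eps_0:=\sigma(\delta_0)>0$. Since $\sigma$ is continuous and $\sigma(0)=0$, for each $\eps\in(0,\eps_0)$ there is $\delta_\eps\in(0,\delta_0)$ with $\sigma(\delta_\eps)=\eps$. Then $\delta_\eps\leq2d_*\eps\to0$, and so $d(\eps):=\delta_\eps/\eps\to d_*$.

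The function $u_\eps:=v_{\delta_\eps}$ solves \eqref{super}. Both $u_\eps$ and $PW_{\delta_\eps}$ are odd, axial, and of class $C^2(\overline B)$. Hence $u_\eps$ and $\phi_\eps:=u_\eps-PW_{\delta_\eps}$ belong to $H_\eps$.

It remains to estimate $\phi_\eps$. Write $\delta=\delta_\eps$ and
\[
\lambda:=a_\delta\delta^{\frac{n-2}2}=\delta^{\frac2{p-1}-\frac2{p-1+\eps}}.
\]
Since $\eps\log\delta\to0$, we have $\lambda\to1$. By \eqref{fv}, $f_\eps(u_\eps)(x)=\lambda g_\delta(y)U_{\delta,e_n}^p(x)$ for $x=e_n-\delta y\in B^+$. Therefore, with $t:=\frac{2n}{n+2}$,
\[
\int_{B^+}|f_\eps(u_\eps)-U_{\delta,e_n}^p|^t\,dx=\int_{\Omega_\delta}|\lambda g_\delta-1|^t\,d\mu\to0.
\]
Also $U_{\delta,-e_n}\to0$ uniformly in $B^+$. So the odd function $h_\eps:=f_\eps(u_\eps)-U_{\delta,e_n}^p+U_{\delta,-e_n}^p$ tends to $0$ in $L^t(B)$, and $\phi_\eps=Kh_\eps\to0$ in $W^{2,t}(B)\hookrightarrow H^1(B)$.
\end{proof}

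\begin{rmk}\label{rmk:constant}
In \cite{PST}, $d_*$ is the critical point of the reduced energy, namely
\[
\frac{(n-2)^2\mathfrak A}{2(n(n-2)\mathfrak C+2\mathfrak B)},\qquad \mathfrak B=\alpha_n^{p+1}\int_{\R^{n-1}}\frac{|y|^2\,dy}{(1+|y|^2)^n},\quad \mathfrak C=\alpha_n^2\int_{\R^{n-1}}\frac{|y|^2\,dy}{(1+|y|^2)^{n-1}}.
\]
We have corrected two misprints of the arXiv version. There, (5.1) has a stray factor $d$ in the denominator, and $\mathfrak C$ is printed with $\alpha_n$ in place of $\alpha_n^2$, although it arises as the integral of a product $U\partial_\nu\varphi_0$ in which each factor carries $\alpha_n$.

This number equals ours. Let $I_j:=\int_{\R^{n-1}}(1+|y|^2)^{-j}dy=\pi^{\frac{n-1}2}\Gamma(j-\frac{n-1}2)/\Gamma(j)$. Then $I_{n-1}=2I_n$, and $\alpha_n^{p-1}=n(n-2)$, so
\[
n(n-2)\mathfrak C+2\mathfrak B=n(n-2)\alpha_n^2\big(I_{n-2}-I_{n-1}+2I_{n-1}-2I_n\big)=n(n-2)\mathfrak E.
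\]
Hence the quotient above is $\frac{(n-2)\mathfrak A}{2n\mathfrak E}$, as in \eqref{dstar}.
\end{rmk}

\begin{rmk}
The assumption $n\geq4$ was used only in Steps 2 and 3 of the proof of Proposition \ref{prop:sigma}. If $n=3$, the integral in $y'$ in \eqref{sphere} is $O(|\log\delta|)$ and tends to $+\infty$ by Fatou's lemma, while the term on $D$ is $O(a_\delta^2\delta^2)$. Thus $\sigma(\delta)/\delta\to+\infty$ and $\sigma(\delta)=O(\delta|\log\delta|)$. In particular $\sigma(\delta)\geq\delta$ for small $\delta$ and $\sigma(\delta)\log\delta\to0$, which is all that the argument above needs. So Theorem \ref{thm:main} also holds for $n=3$, with $d(\eps)\to0$.
\end{rmk}

\section{Open problems}\label{sec:open}

The construction suggests two questions.
\begin{enumerate}
\item[$(i)$] How far can the curve $\delta\mapsto(\sigma(\delta),v_\delta)$ be continued? Does it turn back and reach a least-energy solution of the critical problem?
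\item[$(ii)$] Oddness disposes of the zero-average condition and of the kernel elements $\partial_iU$, $i<n$, are excluded by axial symmetry. Is there a version of the argument for domains without symmetries?
\end{enumerate}

\appendix

\section{The Green's function for odd data}\label{app:green}

\begin{proof}[Proof of Lemma \ref{lem:green}]
For $x\in\overline B$ and $\xi\in B$, define $[x,\xi]>0$ by
\begin{equation}\label{bracket}
[x,\xi]^2:=1-2x\cdot\xi+|x|^2|\xi|^2=|x-\xi|^2+(1-|x|^2)(1-|\xi|^2).
\end{equation}
For $\xi\neq0$ we have $[x,\xi]=\big||\xi|x-\xi/|\xi|\big|$. So $x\mapsto[x,\xi]$ is $1$-Lipschitz and equals $1$ at the origin, and $[x,\xi]^{2-n}$ is harmonic in $x$ near $\overline B$. Set
\[
R(x,\xi):=(n-2)\int_0^1\big([tx,\xi]^{2-n}-1\big)\frac{dt}t,\qquad N(x,\xi):=c_n\big(|x-\xi|^{2-n}+[x,\xi]^{2-n}+R(x,\xi)\big),
\]
and $G(x,\xi):=N(x,\xi)-N(x,\bar\xi)$. The continuity and the invariance of $G$ are clear from these formulas.

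\smallskip\noindent Proof of (b). The Lipschitz property gives $|[tx,\xi]-1|\leq t$. Hence $[tx,\xi]\geq1-t$ and
\[
|x-\xi|\leq[x,\xi]\leq[tx,\xi]+1-t\leq2[tx,\xi].
\]
The integrand in $R$ is therefore bounded for $t\leq\frac12$, and its modulus is at most $C(1-t)^{-\frac12}|x-\xi|^{\frac52-n}$ for $t\geq\frac12$. Thus
\begin{equation}\label{R}
|R(x,\xi)|\leq C|x-\xi|^{\frac52-n},\qquad |N(x,\xi)|\leq C|x-\xi|^{2-n}.
\end{equation}
Since $|x-\bar\xi|\geq|x-\xi|$ for $x,\xi\in\overline{B^+}$, (b) follows.

\smallskip\noindent Proof of (a). The function $R$ is harmonic in $x$ near $\overline B$, and $x\cdot\nabla_xR=(n-2)([x,\xi]^{2-n}-1)$. For $|x|=1$ we have $[x,\xi]=|x-\xi|$ and
\[
x\cdot\nabla_x\big(|x-\xi|^{2-n}+[x,\xi]^{2-n}\big)=(2-n)\frac{(1-x\cdot\xi)+(|\xi|^2-x\cdot\xi)}{|x-\xi|^n}=(2-n)|x-\xi|^{2-n}.
\]
So the normal derivative of $N(\cdot,\xi)$ on $\partial B$ is the constant $-(n-2)c_n$. If $h\in C_c^\infty(B)$ is odd, then $u:=\int_BN(\cdot,\xi)h(\xi)\,d\xi$ satisfies $-\Delta u=h$ and $\partial_\nu u=0$. It is odd because $N(\bar x,\bar\xi)=N(x,\xi)$, and so $u=Kh$. This is (a) for such $h$. The general case follows by approximation in $L^n(B)$: both sides of (a) converge uniformly, by the embedding $W^{2,n}(B)\hookrightarrow C(\overline B)$ and by (b).

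\smallskip\noindent Proof of (c). Let $x=e_n-\delta y_\delta$ and $\xi=e_n-\delta z$. Then $|x-\xi|/\delta\to|y-z|$, $(1-|x|^2)/\delta\to2y_n$, and $(1-|\xi|^2)/\delta\to2z_n$. By \eqref{bracket},
\[
\delta^{-2}[x,\xi]^2\to|y-z|^2+4y_nz_n=|y-\bar z|^2.
\]
Finally, \eqref{R} gives $\delta^{n-2}R(x,\xi)=O(\delta^{1/2})$ and, since $|x-\bar\xi|\to2$, also $\delta^{n-2}N(x,\bar\xi)\to0$.
\end{proof}

\end{document}
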